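# Noncrossing partition quantum groups and groups acting on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the categories of noncrossing partitions on an arbitrary colour set with an arbitrary involution. They correspond bijectively to marked group actions on trees that have two kinds of vertices and may carry loops. From the action we read off a presentation of the quantum group, its irreducible representations and its fusion rules. We also answer the two questions that end Freslon's classification for two colours, the first positively and the second negatively.

## 1. Introduction

### 1.1. Previous results

Categories of noncrossing partitions have been classified for the following colour sets.

* **One colour.** There are seven categories (Banica–Speicher [BS], Weber [We]).
* **Two mutually inverse colours.** Tarrago and Weber list the categories [TW1] and describe the quantum groups by complexifications [TW2].
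* **Two self-inverse colours.** Freslon [F2] describes the quantum groups by generators and relations. His main theorem says that each is either *elementary* or a *free wreath product of a pair*.

For arbitrary colour sets, the known results concern special classes. These include quantum groups without nontrivial one-dimensional representations [F1], and categories containing that of a free wreath product [F2, §3.2]. Fusion rules are described through projective partitions in [FW], and computed for two families in [F3]. See also [F5] and the survey [F4]. To my recollection, the survey also treats pair partitions with more self-inverse colours by generators and relations, and I claim no priority for that special case of Theorem C. I know of no classification of all noncrossing categories on three or more colours.

### 1.2. Conventions

A *colour set* is a nonempty set $A$, of any cardinality, with an involution $a\mapsto\bar a$. Put
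$$F=\langle A\mid a\bar a=1\ \ (a\in A)\rangle .$$
A word is trivial in $F$ exactly when it reduces to the empty word by deleting subwords $a\bar a$.

A *partition* is a noncrossing partition of $\{1,\dots,n\}$, $n\ge0$, with points coloured by $A$. A *segment* is its restriction to a possibly empty interval that is a union of blocks. We write
$$\langle a_1\,q_1\,a_2\cdots q_{k-1}\,a_k\rangle$$
for a block coloured $a_1,\dots,a_k$ with partitions $q_j$ nested between its points. Empty $q_j$ are omitted. Every partition is a juxtaposition of partitions of this form.

We use the standard one-row description of categories. A *category* is a set $\mathcal C$ of partitions containing every $\langle a\bar a\rangle$ and closed under:

* juxtaposition $(p,q)\mapsto pq$;
* cyclic rotation;
* reflection $p\mapsto\bar p$, which reverses the order and applies the involution to the colours;
* contraction: given adjacent points coloured $a,\bar a$, merge their blocks and delete the two points.

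This is equivalent to the two-row definition. After rotation, a composition is a juxtaposition followed by contractions, and a contraction is a composition with a pair. By rotation and juxtaposition, a member of $\mathcal C$ can be inserted into any gap of another member.

Throughout, $N\ge4$, and compact quantum groups are described by their Hopf $*$-algebras. Let $\xi_p\in(\mathbb C^N)^{\otimes n}$ be the indicator vector of the multi-indices that are constant on the blocks of $p$. The algebra $\mathcal O(\mathbb G_N(\mathcal C))$ is universally generated by the entries of unitary $N\times N$ matrices $u^a$, subject to two conditions: $u^{\bar a}=\overline{u^a}$, and $u^w=u^{a_1}\otimes\cdots\otimes u^{a_n}$ fixes $\xi_p$ whenever $p\in\mathcal C$ is coloured by $w=a_1\cdots a_n$. We use two standard facts.

**(TK1)** These vectors $\xi_p$ span the fixed space of $u^w$ [F1, Theorem 3.2.8]. The vectors of distinct noncrossing partitions of $n$ points are linearly independent [FW, Lemma 4.16].

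**(TK2)** A compact quantum group, together with a generating family of unitary representations closed under conjugation, is determined by the fixed spaces of their tensor products [Wo].

### 1.3. The classifying objects

A graph has oriented edges $e$, with origin $s(e)$, reverse $\bar e$ and terminus $t(e)=s(\bar e)$. A *loop* is an edge with $s(e)=t(e)$. A loop may equal its reverse.

A *looped tree* is a graph with white and black vertices such that every edge has a white endpoint and deleting the loops leaves a tree.

Let a group $\Gamma$ act on a looped tree $X$, preserving the two kinds of vertices and acting transitively on the white ones. The action may have a kernel and may invert edges. Fix a white vertex $o$, and let $\Lambda$ be its stabilizer. A *step* is a triple $(e,g,f)$, where $g\in\Gamma$ and $e,f$ are edges with origin $o$, such that either

* $gf=\bar e$ (a *thin* step), or
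* $t(gf)=t(e)$ is black (a *thick* step).

**Definition.** An *$A$-tree* $\mathcal X$ consists of such an action of a quotient $\Gamma$ of $F$, a white vertex $o$, and edges $(e_a)_{a\in A}$ with origin $o$, such that:

1. $(e_a,a,e_{\bar a})$ is a step for every $a\in A$;
2. every edge with white origin is a translate of some $e_a$.

Two $A$-trees are *isomorphic* if they have the same quotient $\Gamma$ and there is an equivariant isomorphism of looped trees preserving $o$ and each $e_a$.

A colour is called thin or thick according to its step. Write $[w]$ or $[p]$ for the product in $\Gamma$ of the colours of a word or partition, and call it the *value*. For a word $a_1\cdots a_n$ put
$$g_i=[a_1\cdots a_i],\qquad \varepsilon_i^-=g_{i-1}e_{a_i},\qquad \varepsilon_i^+=g_i\,e_{\bar a_i}.$$
The *walk* of the word goes from $o$ to $g_no$. A thin point $i$ contributes the edge $\varepsilon_i^-=\overline{\varepsilon_i^+}$. A thick point contributes the two edges $\varepsilon_i^-,\overline{\varepsilon_i^+}$.

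A partition is *admissible* if each block $i_1<\dots<i_k$ has one of three types:

* **(a)** its colours are thick, and $\varepsilon^+_{i_j}=\varepsilon^-_{i_{j+1}}$ for all $j$ modulo $k$;
* **(b)** $k=2$, its colours are thin, and $\varepsilon^+_{i_1}=\varepsilon^-_{i_2}$ (equivalently, $\varepsilon^+_{i_2}=\varepsilon^-_{i_1}$);
* **(c)** $k=1$ and $\varepsilon^-_{i_1}$ is a loop.

Let $\mathcal C(\mathcal X)$ be the set of admissible partitions of value $1$.

### 1.4. New results

**Theorem A.** *For every colour set $A$, the map $\mathcal X\mapsto\mathcal C(\mathcal X)$ is a bijection from isomorphism classes of $A$-trees onto categories of noncrossing $A$-coloured partitions.*

For example, categories of pairings correspond to marked vertex-transitive actions on ordinary trees.

Let $W$ be the set of pairs $(\omega,g)$, where $g\in\Gamma$ and $\omega$ is a walk in $X$ from $o$ to $go$. Walks may backtrack and use loops.

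**Theorem B.** *The quantum group $\mathbb G_N(\mathcal C(\mathcal X))$ depends only on $N$ and $(\Gamma,X,o)$, and has the presentation in Proposition 4.2. Its irreducible representations $U(\omega,g)$ are indexed bijectively by $W$, and*
$$U(\omega,g)\otimes U(\omega',h)\cong\bigoplus_{\omega=\alpha\beta,\ \ g\omega'=\bar\beta\gamma}U(\alpha\gamma,gh).\tag{1}$$
*The sum runs over factorizations into possibly empty walks. The group of one-dimensional representations is $\Lambda$.*

Following [F2], a noncrossing partition quantum group is *free* if it has no nontrivial one-dimensional representation. It has *orthogonal type* if $\bar a=a$ for every colour. It is *elementary* if it can be obtained from free ones by (twisted) amalgamated free products, commutation relations with group-like elements, and *group-like relations*, which set group-like elements equal to $1$.

Freslon asks two questions in [F2, §8].

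1. Is every noncrossing partition quantum group of orthogonal type either elementary or a free wreath product of a pair?
2. Can every noncrossing partition quantum group be obtained by complexifications from those of orthogonal type and free wreath products of pairs?

**Theorem C.** *Every noncrossing partition quantum group, on any colour set, is elementary. It can be obtained from free ones by finitely many untwisted amalgamated free products and quotients by sets of group-like relations.*

This removes from the main theorem of [F2] the restriction to two colours, the assumption of orthogonal type, and the exceptional alternative. The auxiliary free quantum groups in the proof have infinitely many colours and need not have orthogonal type, as the definition permits.

**Theorem D.** *The second question has a negative answer, even if free products are also allowed. A counterexample is $(S_N^+*S_N^+)\times\widehat{SL_2(\mathbb F_5)}$.*

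**Sources of ideas.** Segments and their doubling come from the full subpartitions of [F2]. The construction of the tree is in the spirit of Bass–Serre theory [Se] and Stallings' foldings [St]. The orthogonality argument in §4 follows Banica's method [Ba]. Formula (1) is an equivariant form of the fusion rule for Temperley–Lieb categories of graphs; see [FH] for these categories. Lemma 5.2 adapts the original argument of Higman, Neumann and Neumann [HNN].

## 2. From trees to categories

Call two walks *homotopic* if they are related by inserting and deleting loops and backtracks $e\bar e$. The first lemma does not use the assumption that deleting the loops leaves a tree.

**Lemma 2.1.**

1. *Segments, juxtapositions and reflections of admissible partitions are admissible.*
2. *If $[p]=1$, a rotation translates all the edges $\varepsilon_i^\pm$ by one element of $\Gamma$.*
3. *The walk of an admissible partition is null-homotopic. In particular, its value lies in $\Lambda$.*

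*Proof.* Conditions (a)–(c) are invariant under translation, which handles segments and juxtapositions. Reflection exchanges the two edges of each point and translates them by $g_n^{-1}$. If $g_n=1$, moving the first point to the end translates all edges by $a_1^{-1}$. This proves (1) and (2).

For (3), by induction it suffices to treat $\langle a_1q_1\cdots q_{k-1}a_k\rangle$ when the walks of the $q_j$ are null-homotopic. Delete those walks. In case (a), what remains is
$$\varepsilon^-_{i_1}\,\overline{\varepsilon^+_{i_1}}\,\varepsilon^-_{i_2}\cdots\varepsilon^-_{i_k}\,\overline{\varepsilon^+_{i_k}},$$
which cancels completely. In case (b) a backtrack remains, and in case (c) a loop. ∎

**Lemma 2.2.** *In an $A$-tree, every word $a_1\cdots a_n$ with value in $\Lambda$ colours an admissible partition. If $a_1$ is thick, the block of the first point can be taken to consist of all points at which the walk passes through $t(e_{a_1})$.*

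*Proof.* We use induction on $n$. The walk is closed. Choose the block $B$ of the first point as follows.

If $e_{a_1}$ is a loop, take $B=\{1\}$.

If $a_1$ is thin and $e_{a_1}$ is not a loop, the walk must later cross this edge backwards, at a thin point $j$. Take $B=\{1,j\}$.

If $a_1$ is thick, let $B=\{1=i_1<\dots<i_k\}$ record all visits to $b=t(e_{a_1})$. A walk leaving $b$ first returns through the edge by which it left. Hence $\varepsilon^+_{i_j}=\varepsilon^-_{i_{j+1}}$ for $j<k$. The last departure from $b$ must be towards $o$, so $\varepsilon^+_{i_k}=\varepsilon_1^-$.

In each case $B$ has an allowed type. The subwords between consecutive points of $B$, and the subword after its last point, have closed walks. Apply the induction hypothesis to them. ∎

**Proposition 2.3.** *$\mathcal C(\mathcal X)$ is a category.*

*Proof.* The pairs $\langle a\bar a\rangle$ are admissible. By Lemma 2.1, only contraction needs checking. Suppose $a_{i+1}=\bar a_i$. Then
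$$\varepsilon_i^+=\varepsilon_{i+1}^-,\qquad \varepsilon_{i+1}^+=\varepsilon_i^-,\tag{2}$$
and contraction does not change the edges of the other points.

Suppose the two colours are thick. If $i$ and $i+1$ are in different blocks, first merge these blocks. By noncrossingness, cyclic succession changes in only two places. The successor of $i$ becomes $i+1$. The former predecessor $h$ of $i+1$ is now followed by the former successor $j$ of $i$. Since
$$\varepsilon_h^+=\varepsilon_{i+1}^-=\varepsilon_i^+=\varepsilon_j^-,$$
the merged block has type (a). Deleting $i$ and $i+1$ from one block preserves (a), by the second equality in (2).

Suppose the colours are thin. If the two points form a pair or are both singletons, their blocks disappear. If they belong to pairs $\{h,i\}$ and $\{i+1,j\}$, then (2) gives $\varepsilon_h^+=\varepsilon_j^-$. If one is a singleton and the other belongs to a pair, all the edges concerned are loops, and the remaining singleton has type (c). ∎

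## 3. From categories to trees

Fix a category $\mathcal C$. The products in $F$ of the colours of its members form a subgroup $R$, by juxtaposition and reflection. This subgroup is normal, since any member can be inserted into $\langle a\bar a\rangle$. Put $\Gamma=F/R$, and take values in this group.

### 3.1. Erasing and replacing

**Lemma 3.1 (erasing).** *Let $p\in\mathcal C$, and let $I$ be an interval of points whose word has value $1$. Suppose at most one block meets both $I$ and its complement. Then deleting $I$ gives a member of $\mathcal C$.*

*Proof.* Insert a member of $\mathcal C$ just after $I$ so that the word of the enlarged interval is trivial in $F$. Remove this interval by successive contractions. Only blocks meeting the interval are ever merged, and at most one of them meets the complement. So the partition induced on the complement is unchanged. ∎

Let $\mathcal S$ be the set of all segments of members of $\mathcal C$.

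**Lemma 3.2.**

1. *$q\in\mathcal S$ if and only if $q\bar q\in\mathcal C$.*
2. *$\mathcal S$ is closed under reflection and juxtaposition. Hence $\Lambda=\{[q]:q\in\mathcal S\}$ is a subgroup of $\Gamma$.*
3. *$\mathcal C=\{q\in\mathcal S:[q]=1\}$.*
4. *In a member of $\mathcal C$, a segment $q$ may be replaced by any $q'\in\mathcal S$ of the same value.*

*Proof.* (1) If $q\in\mathcal S$, rotation gives $qr\in\mathcal C$ for some $r$. Erase $r\bar r$ from $qr\bar r\bar q$. The converse is immediate.

(2) Reflection is clear. For juxtaposition, insert $q'\overline{q'}$ in the middle of $q\bar q$.

(3) If $q\in\mathcal S$ and $[q]=1$, erase $\bar q$ from $q\bar q$.

(4) Insert $q'\overline{q'}$ just before $q$, and erase $\overline{q'}q$. ∎

Call $(a,\lambda,b)$ a *corner* if some member of $\mathcal C$ has consecutive points $i<j$ of one block, coloured $a$ and $b$, with a segment of value $\lambda$ between them.

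For the category $\mathcal C$, call a colour $a$ *thick* if $\langle a\bar aa\bar a\rangle\in\mathcal C$, and *thin* otherwise. By rotation, $a$ and $\bar a$ have the same type.

**Lemma 3.3.** *In a block of a member of $\mathcal C$, either all colours are thick, or all are thin and the block has at most two points. If $(a,\lambda,b)$ is a corner with thick colours, and $q\in\mathcal S$ has value $\lambda$, then*
$$\langle a\,q\,b\,\bar b\,\bar q\,\bar a\rangle\in\mathcal C.\tag{3}$$

*Proof.* Consider a block with $k\ge3$ points. Rotating any chosen point of it to the front gives
$$p=\langle a_1q_1a_2\cdots a_k\rangle\, r\in\mathcal C.$$
In $p\bar p$, erase $r\bar r$ and contract $a_k\bar a_k$. Then erase everything strictly between $a_2$ and its mirror image. This gives
$$\langle a_1\,q_1\,a_2\,\bar a_2\,\bar q_1\,\bar a_1\rangle\in\mathcal C.\tag{4}$$
Apply the same procedure to the consecutive points $a_2,\bar a_2$ of this four-point block. It shows that $a_2$ is thick. Since the starting point was arbitrary, every colour in a block of size at least three is thick.

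Now suppose that a block of any size has a point of thick colour $a$. Insert $\langle\bar aa\bar aa\rangle$ just after that point and contract once. This replaces the point by three adjacent points $a,\bar a,a$ in the same block, and preserves the existing corners. The block now has size at least three, so all its colours are thick. Formula (3) follows from (4) and Lemma 3.2(4). ∎

### 3.2. The graph

On $\Gamma\times A$ define
$$(g,a)\approx(h,b)\quad\Longleftrightarrow\quad(\bar a,g^{-1}h,b)\text{ is a corner}.$$
The pairs $\langle\bar aa\rangle$ give reflexivity, and reflection gives symmetry. For transitivity, take partitions exhibiting corners $(\bar a,\lambda,b)$ and $(\bar b,\mu,c)$. Rotate the first to end with its point $b$, and the second to begin with its point $\bar b$. Juxtaposing and contracting these points exhibits $(\bar a,\lambda\mu,c)$. Thus $\approx$ is a $\Gamma$-invariant equivalence relation.

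Define a graph $X$ as follows. Its white vertices are the cosets in $\Gamma/\Lambda$, with $o=\Lambda$. Its edges with white origin are the classes of $\approx$. The class of $(g,a)$ is written $ge_a$ and has origin $go$. By Lemma 3.3, the colours in a class are all thin or all thick.

For thin $a$, put
$$\overline{ge_a}=ga\,e_{\bar a}.$$
To see that this is well defined, suppose $(g,a)\approx(h,b)$. Then $\mathcal C$ contains some $\langle\bar a\,q\,b\rangle r$ with $[q]=g^{-1}h$, and necessarily $[r]=(hb)^{-1}ga$. The rotation $\langle b\,r\,\bar a\rangle q$ shows that $(hb,\bar b)\approx(ga,\bar a)$.

On the thick classes, take the equivalence relation generated by $ge_a\sim ga\,e_{\bar a}$. Its classes are the black vertices. The terminus of a thick edge is its $\sim$-class, and we add a formal reverse for each thick edge.

These data, denoted $\mathcal X(\mathcal C)$, satisfy all requirements of an $A$-tree, except that we have not yet proved that deleting the loops leaves a tree. Admissibility is therefore defined, and Lemma 2.1 applies. By construction,
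$$\varepsilon_i^+=\varepsilon_j^-\quad\Longleftrightarrow\quad(a_i,\ g_i^{-1}g_{j-1},\ a_j)\text{ is a corner}.\tag{5}$$

**Proposition 3.4.** *The admissible partitions for $\mathcal X(\mathcal C)$ are exactly the members of $\mathcal S$. Consequently $\mathcal C(\mathcal X(\mathcal C))=\mathcal C$.*

*Proof.* Let $p\in\mathcal C$. Its blocks with at least two points have type (a) or (b), by Lemma 3.3 and (5). For the condition linking the last point of a block to the first, rotate and use Lemma 2.1(2).

A singleton $\langle a\rangle$ of $p$ is a segment, so $a\in\Lambda$. If $a$ is thin, $e_a$ is therefore a loop. If $a$ is thick, insert $\langle\bar a\rangle\langle a\rangle\in\mathcal C$ before the second point of $\langle a\bar aa\bar a\rangle$, and contract the singleton $a$ with that point. The result is
$$\langle a\,\langle\bar a\rangle\,a\,\bar a\rangle.$$
So $(a,a^{-1},a)$ is a corner, which by (5) is condition (a) for the singleton. Thus $p$ and all its segments are admissible.

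Conversely, let $q$ be admissible. By induction on the number of points and Lemma 3.2(2), we may assume
$$q=\langle a_1q_1\cdots q_{k-1}a_k\rangle,\qquad q_1,\dots,q_{k-1}\in\mathcal S.$$
There are three cases, according to the type of the outer block.

*Type (c).* Here $a_1\in\Lambda$. Choose $r\in\mathcal S$ with $[r]=a_1$. In $\langle a_1\bar a_1\rangle r\bar r$, erase the interval $\bar a_1r$. The result is $\langle a_1\rangle\bar r$, so $q\in\mathcal S$.

*Type (b).* The triple $(a_1,[q_1],a_2)$ is a corner, and a block exhibiting it must be a pair. Replace the segment inside that pair by $q_1$. This exhibits $q$ as a segment.

*Type (a).* The triples $(a_j,[q_j],a_{j+1})$ for $j<k$ are corners, and so is $(a_k,[q]^{-1},a_1)$. Choose $q_k\in\mathcal S$ of value $[q]^{-1}$, and put $a_{k+1}=a_1$. We claim that
$$D_j=\langle a_1q_1\cdots q_{j-1}a_j\,\bar a_j\bar q_{j-1}\cdots\bar q_1\bar a_1\rangle\in\mathcal C\qquad(1\le j\le k+1).$$
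The partition $D_1$ is a pair. By (3) and rotation, $\mathcal C$ contains
$$\langle\bar a_j\,a_j\,q_j\,a_{j+1}\,\bar a_{j+1}\rangle\,\bar q_j.$$
Insert this in the middle of $D_j$, and contract its first point with the preceding point. The result is $D_{j+1}$, proving the claim.

In $D_{k+1}$, the interval following $q_k$ has value $a_1\bar a_1([q][q_k])^{-1}=1$. Only the outer block meets both this interval and its complement. Erasing the interval leaves $q\,q_k$, so $q\in\mathcal S$.

The last assertion follows from Lemma 3.2(3). ∎

**Proposition 3.5.** *$X$ is a looped tree.*

*Proof.* The walk of $a\bar a$ is null-homotopic. So the homotopy class of the walk of a word depends only on its product $f\in F$. Denote this class by $\omega(f)$. Then
$$\omega(ff')=\omega(f)\cdot f\omega(f').$$

Every element of $F$ lying over $\Lambda$ is the product of the colours of a member of $\mathcal S$, since $\mathcal S$ contains $\mathcal C$ and is closed under juxtaposition. By Proposition 3.4 and Lemma 2.1(3), $\omega$ is trivial on these elements. Hence $c(fo)=\omega(f)$ is a well-defined homotopy class of walks from $o$ to the white vertex $fo$.

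For a thin edge $e=fe_a$, the definition gives $c(t(e))=c(s(e))\,e$. For a thick edge it gives
$$c(fao)\cdot fa\,e_{\bar a}=c(fo)\cdot fe_a.$$
So the class $c(s(e))\,e$ depends only on the black vertex $t(e)$. Call it $c(t(e))$.

Now $c(t(e))=c(s(e))\,e$ for every edge. Thus $X$ is connected and every closed walk is null-homotopic. Deleting all loops from a homotopy gives a homotopy by backtracks alone. The graph with its loops deleted is therefore a tree. ∎

### 3.3. Proof of Theorem A

Propositions 2.3, 3.4 and 3.5 show that the map is well defined and surjective. It remains to recover a given $A$-tree $\mathcal X$ from $\mathcal C=\mathcal C(\mathcal X)$.

By Lemma 2.2, $R$ is the kernel of the given map $F\to\Gamma$. By Lemma 2.1(1), $\mathcal S$ is the set of admissible partitions, since $q\bar q\in\mathcal C$ for every admissible $q$. By Lemmas 2.1(3) and 2.2, its values form the stabilizer of $o$. The partition $\langle a\bar aa\bar a\rangle$ is admissible exactly when the step of $a$ is thick, so the two meanings of "thick" agree.

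If $(\bar a,\lambda,b)$ is a corner, admissibility gives $e_a=\lambda e_b$. Conversely, suppose $e_a=\lambda e_b$. Then $\lambda$ fixes $o$, so it is the value of an admissible partition $q$. In the thin case $\langle\bar a\,q\,b\rangle$ is admissible. In the thick case $\langle\bar a\,q\,b\,\bar b\,\bar q\,a\rangle$ is admissible. Either way, $(\bar a,\lambda,b)$ is a corner.

We obtain an equivariant graph map $\mathcal X(\mathcal C)\to\mathcal X$ that respects the markings and is bijective on white vertices and on edges. A map of trees that is injective on edges preserves non-backtracking walks, so it is injective on vertices. It is surjective on vertices because every vertex lies on an edge. Hence it is an isomorphism. ∎

## 4. The quantum groups

Let $\Sigma$ be the set of all steps of $(\Gamma,X,o)$. For $\sigma=(e,g,f)$ put
$$\bar\sigma=(f,g^{-1},e),\qquad [\sigma]=g,\qquad e_\sigma=e.$$
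This makes the same action a $\Sigma$-tree.

**Lemma 4.1.** *The $A$-tree and the $\Sigma$-tree define isomorphic quantum groups.*

*Proof.* Regard the action as an $(A\sqcup\Sigma)$-tree. By (TK1) and (TK2), the algebra for $A$ embeds in the algebra for $A\sqcup\Sigma$. We show that the embedding is onto. The same argument applies to $\Sigma$.

Let $b\in A\sqcup\Sigma$, and write $e_b=\lambda e_a$ with $a\in A$ and $\lambda\in\Lambda$.

If $b$ is thin, then $bo=\lambda ao$, so $[b]=\lambda[a]\mu$ with $\mu\in\Lambda$. Choose admissible $A$-coloured partitions $q,r$ of values $\lambda,\mu$. Then $\langle\bar b\,q\,a\rangle r$ belongs to the category.

If $b$ is thick, choose words $w_1,w_2$ on $A$ with $[w_1]=\lambda$ and $[w_1aw_2]=[b]$. Lemma 2.2 gives a member of the category coloured $\bar bw_1aw_2$ in which $\bar b$ and the displayed $a$ share a block.

In both cases, rotating the first point to the other row gives an intertwiner $u^b\to u^w$, for a word $w$ on $A$. It is injective because that point is not a singleton. So the coefficients of $u^b$ are linear combinations of those of $u^w$. ∎

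For the rest of this section and in §5, $\mathcal C$ is the $\Sigma$-coloured category and $\mathbb G=\mathbb G_N(\mathcal C)$.

If $q$ is admissible and coloured by $w$, then $q\bar q\in\mathcal C$, so $\xi_q\xi_q^*$ commutes with $u^w$. Hence $u^w\xi_q=z_q\xi_q$ for a group-like element $z_q$. We have $z_{qr}=z_qz_r$. By (TK1), $z_q=1$ exactly when $[q]=1$. Therefore $[q]\mapsto z_q$ is a well-defined embedding of $\Lambda$ into the group-like elements. We identify $\Lambda$ with its image.

For $\lambda,\mu\in\Lambda$ put
$$\lambda(e,g,f)\mu=(\lambda e,\lambda g\mu,\mu^{-1}f).$$
Call thick steps $\sigma=(e,g,f)$ and $\tau=(f,h,f')$ *composable*, and put $\sigma\circ\tau=(e,gh,f')$.

**Proposition 4.2.** *$\mathcal O(\mathbb G)$ is the universal $*$-algebra generated by $\mathbb C[\Lambda]$ and the entries of unitary $N\times N$ matrices $u^\sigma$, $\sigma\in\Sigma$, subject to:*

* **(R1)** $u^{\bar\sigma}=\overline{u^\sigma}$;
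* **(R2)** $u^{\lambda\sigma\mu}_{ij}=\lambda u^\sigma_{ij}\mu$ *for* $\lambda,\mu\in\Lambda$;
* **(R3)** $u^\sigma_{ij}u^\tau_{kj}=\delta_{ik}u^{\sigma\circ\tau}_{ij}$ *for composable thick steps*;
* **(R4)** $\sum_j u^\sigma_{ij}=1$ *whenever* $[\sigma]=1$.

*Proof.* Relation (R1) holds by definition. For admissible $q$ of value $\lambda$, the partition $\langle\overline{\lambda\sigma}\,q\,\sigma\rangle$ lies in $\mathcal C$. It gives
$$\sum_j(u^{\lambda\sigma}_{ij})^*\lambda u^\sigma_{kj}=\delta_{ik}.$$
Since $\overline{u^{\lambda\sigma}}$ is unitary, $u^{\lambda\sigma}=\lambda u^\sigma$. Together with (R1), this gives (R2). Relations (R3) and (R4) come from the admissible blocks $\langle\sigma\,\tau\,\overline{\sigma\circ\tau}\rangle$ and $\langle\sigma\rangle$.

Conversely, we show that (R1)–(R4) imply
$$u^w\xi_q=[q]\,\xi_q\tag{6}$$
for every admissible $q$ coloured by $w$. This provides the inverse homomorphism.

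Identity (6) is preserved by juxtaposition. For $q=\langle\sigma_1q_1\cdots q_{k-1}\sigma_k\rangle$, apply induction to the $q_j$, and absorb $[q_j]$ into $\sigma_{j+1}$ by (R2). The edges of the remaining points do not change. So we may assume that $q$ is a single admissible block, of value $\lambda\in\Lambda$.

For a singleton, (6) follows from (R2) and (R4). In type (a), consecutive steps are composable, and (R3) reduces (6) to the singleton case. In type (b), admissibility says $\sigma_2=\bar\sigma_1\lambda$, and (6) follows from unitarity. ∎

### Proof of Theorem B

It remains to determine the representations. We work in the representation ring, with the form $\langle V,V'\rangle=\dim\operatorname{Hom}(V,V')$.

If $e_\sigma$ is a loop, then $u^\sigma$ contains $[\sigma]\in\Lambda$. Let $m_\sigma=u^\sigma-[\sigma]$ be the complementary representation. For all other steps, let $m_\sigma=u^\sigma$.

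A pair $(\omega,g)\in W$ with $\omega$ nonempty is the walk and value of a word $\sigma_1\cdots\sigma_n$. To find such a word, write the successive white vertices of $\omega$ as $h_0o,\dots,h_no$, with $h_0=1$ and $h_n=g$. The $i$-th piece of the walk then determines a step of value $h_{i-1}^{-1}h_i$. Other choices of the $h_i$ change the word by moves
$$(\sigma_i,\sigma_{i+1})\mapsto(\sigma_i\lambda,\lambda^{-1}\sigma_{i+1}).$$
By (R2), the representation $M(\omega,g)=m_{\sigma_1}\cdots m_{\sigma_n}$ is well defined. Put $M(\emptyset,\lambda)=\lambda$. Then
$$M(\omega,g)M(\omega',h)=M(\omega\cdot g\omega',gh),\qquad \overline{M(\omega,g)}=M(g^{-1}\bar\omega,g^{-1}).\tag{7}$$

A *matching* of a walk is a noncrossing pairing of its edge positions in which paired edges are mutually reverse. We claim that
$$\dim\operatorname{Fix}M(\omega,g)=\delta_{g,1}\,\#\{\text{matchings of }\omega\}.\tag{8}$$

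Let $J$ be a set of points whose edges are loops. For $j\in J$, replace $u^{\sigma_j}$ by $[\sigma_j]$ in the tensor product, and absorb these elements into neighbouring factors by (R2). The other points keep their edges. By (TK1), the dimension of the resulting fixed space counts the members of $\mathcal C$ coloured $\sigma_1\cdots\sigma_n$ in which all points of $J$ are singletons. By inclusion–exclusion, the left side of (8) counts those with no block of type (c).

Now use the usual fattening bijection between noncrossing partitions of $n$ points and noncrossing pairings of $2n$ points. It replaces $i$ by $i^-,i^+$, and joins $i^+$ to $j^-$ when $j$ is the cyclic successor of $i$ in its block. For a thick point, $i^-$ and $i^+$ are its two edge positions, and (a) says exactly that paired edges are mutually reverse. A thin pair gives two parallel arcs, which we regard as one arc; its condition is (b). Conversely, a matching pairs white–white edges only with white–white edges, and doubling those arcs inverts the construction. This proves (8).

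A *partial matching* $\pi$ of $\omega$ is a noncrossing family of disjoint pairs of positions carrying mutually reverse edges, with no unpaired position inside a pair. Deleting the paired edges leaves a walk $\omega_\pi$ with the same endpoints. Define virtual representations $U(\omega,g)$, by induction on length, through
$$M(\omega,g)=\sum_\pi U(\omega_\pi,g).\tag{9}$$

Cutting a matching of $\bar\omega\omega'$ between $\bar\omega$ and $\omega'$, and using (7) and (8), gives
$$\langle M(\omega,g),M(\omega',h)\rangle=\delta_{g,h}\,\#\{(\pi,\pi'):\omega_\pi=\omega'_{\pi'}\}.$$
Since (9) is unitriangular, the $U(\omega,g)$ are orthonormal. Each is therefore an irreducible representation up to sign. The sign is positive, because $M(\omega,g)$ is a genuine representation and $\langle M(\omega,g),U(\omega,g)\rangle=1$. Every $u^w$ is a sum of representations $M(\omega,g)$, so all irreducibles occur.

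A partial matching of $\omega\cdot g\omega'$ is uniquely specified by partial matchings $\pi,\pi'$ of the two parts and factorizations
$$\omega_\pi=\alpha\beta,\qquad g\omega'_{\pi'}=\bar\beta\gamma.$$
Here $\beta$ records the arcs joining the parts. Thus the bilinear product defined by (1) agrees with the tensor product on the basis $M(\omega,g)$. This proves (1).

Finally, (1) shows that the conjugate of $U(\omega,g)$ is $U(g^{-1}\bar\omega,g^{-1})$, and that their tensor product has $|\omega|+1$ summands. So $U(\omega,g)$ is one-dimensional exactly when $\omega$ is empty. ∎

## 5. Proof of Theorem C

Call a Hopf $*$-algebra *constructible* if it is obtained, up to isomorphism, from algebras of free quantum groups by finitely many operations of two kinds:

* amalgamating two algebras over a common Hopf $*$-subalgebra, possibly $\mathbb C$;
* imposing a set of group-like relations.

We need two observations.

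First, **a category $\mathcal D$ generated by one-block partitions gives a free quantum group.** The partitions whose blocks all lie in $\mathcal D$ form a category. It contains the generators, and it is contained in $\mathcal D$ by insertion, so it equals $\mathcal D$. Every segment therefore lies in $\mathcal D$. Thus $\Lambda=1$, and Theorem B applies.

Second, let $P(u)$ be the Hopf $*$-algebra generated by the elements $u_{ij}u_{kl}^*$. Suppose $(u\otimes\bar u)^{\otimes n}$ and $(v\otimes\bar v)^{\otimes n}$ have the same fixed vectors for all $n$. By (TK2), there is a *canonical isomorphism* $P(u)\to P(v)$ matching these generators. Moreover,
$$u_{ij}u_{kl}^*=v_{ij}v_{kl}^*\ \text{ for all }i,j,k,l\quad\Longleftrightarrow\quad v=uz\ \text{ for a unitary element }z.\tag{10}$$
For the forward implication, take $l=1$, multiply on the right by $v_{k1}$ and sum over $k$. This gives $v=uz$ with $z=\sum_k u_{k1}^*v_{k1}$. Then $u^*v=z\cdot\mathrm{Id}$, so $z$ is unitary. Applying the coproduct to $v=uz$ shows that $z$ is group-like. The converse is immediate.

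The quantum groups $O_N^+$, $U_N^+$ and $S_N^+$ have categories generated by one-block partitions. So do $O_{N-1}^+$ and $U_{N-1}^+$ at the parameter $N$: add a singleton to the category of $O_N^+$ or $U_N^+$, and restrict $u$ to $(1,\dots,1)^\perp$ in a real orthonormal basis. Call the algebras of these five quantum groups *basic*. Let $\mathbb F_I$ denote the free group on a set $I$.

**Lemma 5.1.** *If $K$ is basic and $I$ is nonempty, then $K^{*I}*\mathbb C[\mathbb F_I]$ is constructible.*

*Proof.* We first construct $K*\mathbb C[\mathbb Z]$.

Suppose $K$ belongs to $O_M^+$ or $U_M^+$, with fundamental matrix $u$. Let $v$ be the fundamental matrix of another copy of $U_M^+$. In both cases, the fixed spaces of alternating words are spanned by the noncrossing pairings. By (10), amalgamating over $P(u)\cong P(v)$ gives $K*\mathbb C[\mathbb Z]$.

For $S_N^+$, take colours $a\ne\bar a$. Let $H_0$ be the algebra of the category generated by $\langle a\bar aa\bar a\rangle$. For $d=2,3$, obtain $H_d$ by adding the block $\langle a^d\rangle$. All three are free.

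On alternating words, all three categories consist exactly of the partitions with even blocks. Indeed, the four-point block generates all such partitions. Conversely, in every block the numbers of $a$'s and $\bar a$'s agree modulo $d$, with equality for $d=0$. An alternating interval block is therefore even, and we can remove it and use induction.

Let $u$ be the matrix of $H_2$. For any unitary $z$, the matrix $uz$ satisfies the relations of $H_0$. So amalgamating $H_2$ and $H_0$ over $P(u)$ gives $H_2*\mathbb C[\mathbb Z]$. Amalgamate this with $H_3$ over $P(u)$. The matrix of $H_3$ becomes $uy$, with $y$ group-like. Impose $y=1$. The relations on $u$ now say that it is orthogonal and that $u_{ij}u_{kj}=\delta_{ik}u_{ij}$. These are the relations of $S_N^+$, and the result is $\mathcal O(S_N^+)*\mathbb C[\mathbb Z]$.

For general $I$, replace each algebra and subalgebra in these constructions by the free product of $I$ copies. The starting algebras remain free, by the first observation. ∎

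**Lemma 5.2.** *Let $\phi_i:L_i\to L_i'$, $i\in I$, be isomorphisms between Hopf $*$-subalgebras of $H$. If $H*\mathbb C[\mathbb F_I]$ is constructible, then so is*
$$H/\big(x-\phi_i(x):i\in I,\ x\in L_i\big).$$

*Proof.* Let $t_i$ be the generators of $\mathbb F_I$. The conjugates $tHt^{-1}$, $t\in\mathbb F_I$, generate their free product inside $H*\mathbb C[\mathbb F_I]$. Hence the assignments
$$x\mapsto x\quad(x\in H),\qquad t_ixt_i^{-1}\mapsto t_i\phi_i(x)t_i^{-1}\quad(x\in L_i)$$
define an isomorphism between two Hopf $*$-subalgebras. Amalgamate two copies of $H*\mathbb C[\mathbb F_I]$ along this isomorphism, and set every $t_i$ equal to $1$ in both copies. ∎

*Proof of Theorem C.* Let $\Sigma_0$ be the set of steps whose value is $1$ or lies outside $\Lambda$. Let $\mathcal D\subset\mathcal C$ be the $\Sigma_0$-coloured category generated by the one-block members of $\mathcal C$ with these colours. Then $B=\mathcal O(\mathbb G_N(\mathcal D))$ is free. The map $\sigma\mapsto\lambda\sigma\lambda^{-1}$ translates all edges by $\lambda$, so it induces an automorphism $\alpha_\lambda$ of $B$.

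**Step 1.** *$\mathcal O(\mathbb G)$ is the quotient of $B*\mathbb C[\Lambda]$ by*
$$\lambda x\lambda^{-1}=\alpha_\lambda(x)\quad(x\in B),\qquad u^{\sigma\lambda}=u^\sigma\lambda\quad([\sigma]\notin\Lambda),\tag{11}$$
*for all $\lambda\in\Lambda$.*

These relations hold in $\mathcal O(\mathbb G)$. Conversely, in the quotient define $u^{\sigma\lambda}=u^\sigma\lambda$ also when $[\sigma]=1$. This defines a matrix for every step, and (R1), (R2) and (R4) follow.

By (R2), relation (R3) for $(\sigma,\tau)$ is equivalent to (R3) for $(\sigma\lambda,\lambda^{-1}\tau\mu)$. Choose $\lambda,\mu$ so that any two of
$$1,\qquad[\sigma]\lambda,\qquad[\sigma][\tau]\mu$$
that lie in the same left coset of $\Lambda$ are equal. The two new steps and their composite then lie in $\Sigma_0$, so their relation holds in $B$. Proposition 4.2 completes this step.

**Step 2.** *If $[\sigma]\notin\Lambda$, then $P(u^\sigma)$ and $P(u^{\sigma\lambda})$ are canonically isomorphic subalgebras of $B$.*

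An odd interval in $(\sigma\bar\sigma)^n$ has value $[\sigma]^{\pm1}\notin\Lambda$, so it cannot be a segment. Thus, in a member of $\mathcal D$ on this word, every block is even and alternating. These members are exactly the noncrossing pairings if $\sigma$ is thin, and exactly the partitions with even blocks if $\sigma$ is thick. The same description holds for $\sigma\lambda$.

**Step 3.** *$B$ contains a basic Hopf $*$-subalgebra $K$.*

If an edge $e$ at $o$ has black terminus, the step $(e,1,e)$ generates $\mathcal O(S_N^+)$. If $e$ is a loop, $(e,1,\bar e)$ generates the algebra of $O_{N-1}^+$ or $U_{N-1}^+$. If neither kind of edge exists, any step generates the algebra of $O_N^+$ or $U_N^+$. In each case this follows from (TK2): the blocks available on that colour and its inverse are, respectively, all blocks; singletons and pairs of inverse colours; and only pairs of inverse colours.

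**Step 4.** Choose an infinite set $I$ with $|I|\ge|\Sigma|+|\Lambda|$, and a surjective homomorphism $\theta:\mathbb F_I\to\Lambda$. By Lemma 5.1,
$$H=B*K^{*I}*\mathbb C[\mathbb F_I]$$
is constructible. So is $H*\mathbb C[\mathbb F_I]\cong H$. Apply Lemma 5.2 to impose the following identifications, of which there are $|I|$:

* each extra copy of $K$ is identified with $K\subset B$;
* $txt^{-1}=\alpha_{\theta(t)}(x)$, for $t\in\mathbb F_I$ and $x\in B$;
* $P(u^\sigma)$ is identified canonically with $P(u^{\sigma\lambda})$, for $[\sigma]\notin\Lambda$ and $\lambda\in\Lambda$.

By (10), the last identifications say that $u^{\sigma\lambda}=u^\sigma z_{\sigma,\lambda}$ for group-like elements $z_{\sigma,\lambda}$. Impose the group-like relations $t=1$ for $t\in\ker\theta$, and then $z_{\sigma,\lambda}\lambda^{-1}=1$. The result is the quotient of $B*\mathbb C[\Lambda]$ by (11), which is $\mathcal O(\mathbb G)$. ∎

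## 6. Proof of Theorem D

Let $u$ be a generating representation of a quantum group $\mathbb H$, and let $z$ generate $\mathbb Z_d$, where $\mathbb Z_0=\mathbb Z$. The free and tensor *$d$-complexifications* are generated by the entries of $uz$ in $\mathcal O(\mathbb H)*\mathbb C[\mathbb Z_d]$ and $\mathcal O(\mathbb H)\otimes\mathbb C[\mathbb Z_d]$, respectively. For $d=1$ they equal $\mathbb H$.

The group $\Gamma=SL_2(\mathbb F_5)$ is perfect, and its only involution is the central element $-1$. Let it act trivially on the tree with one white vertex and two black leaves, reached by edges $e$ and $f$. Use the finite colour set $\Sigma$. By Proposition 4.2,
$$\mathcal O(\mathbb G)=\big(\mathcal O(S_N^+)*\mathcal O(S_N^+)\big)\otimes\mathbb C[\Gamma].$$
It suffices to prove the following four statements, all up to isomorphism.

**$\mathbb G$ does not have orthogonal type.** By Theorem B, a generating representation $u^a$ is either irreducible or the sum of two irreducibles of different dimensions. So a quantum group of orthogonal type is generated by self-conjugate irreducibles. In $\mathbb G$, a self-conjugate $U(\omega,g)$ has $g=\pm1$. By (1), such representations do not generate.

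**$\mathbb G$ is not a free wreath product of a pair.** By its definition in [F2, §3.2], the category of such a product contains every $\langle\bar ab\bar ba\rangle$. So all colours are thick and all $e_a$ equal one edge $e_0$. Every generator then fixes $t(e_0)$. There is thus only one black vertex, and $e_0$ is the only edge at $o$. By (1), the nontrivial irreducible $U(e_0\bar e_0,1)$ occurs in $V\otimes\bar V$ for every irreducible $V$ of dimension greater than one. In $\mathbb G$, however, the squares of the self-conjugate representations $U(e\bar e,1)$ and $U(f\bar f,1)$ have only the trivial summand in common.

**$\mathbb G$ is not a $d$-complexification with $d\ne1$.** On a complexification, the homomorphism $u_{ij}z\mapsto\delta_{ij}z$ sends every irreducible representation to a scalar matrix. This gives a nontrivial $\mathbb Z_d$-grading of the fusion rules. In $\mathbb G$, the representations $U(e\bar e,1)$ and $U(f\bar f,1)$ occur in their own squares, so they have degree zero. The elements of $\Gamma$ have degree zero because $\Gamma$ is perfect. These representations generate, so every such grading is trivial.

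**$\mathbb G$ is not a free product of two nontrivial quantum groups.** By Wang's theorem [Wa, Theorem 3.10], the irreducibles of a free product are indexed by alternating words in nontrivial irreducibles of the factors. Suppose the word of a nontrivial group-like element $t$ starts in the first factor, and let $V$ be a nontrivial irreducible of the second. Then $V\otimes t$ and $t\otimes V$ are inequivalent. So no nontrivial group-like element is central, whereas $-1\in\Gamma$ is central in $\mathcal O(\mathbb G)$. ∎

## 7. Comparison with the known lists

For one colour, $\Gamma$ is trivial or $\mathbb Z_2$. Theorem A gives the seven known cases:

| $\Gamma$ | Looped tree | Quantum group |
|---|---|---|
| $1$ | one self-reverse loop | $B_N^+$ |
| $1$ | one black leaf | $S_N^+$ |
| $\mathbb Z_2$ | one self-reverse loop | $B_N^+\times\mathbb Z_2$ |
| $\mathbb Z_2$ | loops $e\ne\bar e$, exchanged | $B_N^+*\mathbb Z_2$ |
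| $\mathbb Z_2$ | one black leaf | $S_N^+\times\mathbb Z_2$ |
| $\mathbb Z_2$ | a white–white edge, inverted | $O_N^+$ |
| $\mathbb Z_2$ | a white–black–white path, reflected | $H_N^+$ |

For two self-inverse colours, Theorem A reveals an omission in the case analysis of the arXiv version of [F2]. Section 7.2 there asserts that a category in which an odd block of size at least three and a two-coloured block both occur must contain $\langle xyyx\rangle$, and hence gives a free wreath product of a pair.

Let $\Gamma=S_3$, with $x=(12)$ and $y=(23)$, act on the tree with a white centre and black leaves $1,2,3$. Let $e_x$ end at $3$ and $e_y$ at $1$. The corresponding category contains
$$\langle xxx\rangle\langle x\rangle\qquad\text{and}\qquad\big\langle x\,\langle y\rangle\langle x\rangle\,y\big\rangle\langle x\rangle\langle y\rangle.$$
It does not contain $\langle xyyx\rangle$, since $xe_x\ne xe_y$. By Proposition 4.2, its algebra is $\mathcal O(S_N^+)^{*3}\rtimes S_3$. There are three edges at $o$, so the argument of §6 shows that it is not a free wreath product of a pair. It is elementary by Theorem C, so the summary theorem of [F2] is unaffected.

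## References

[Ba] T. Banica, *Le groupe quantique compact libre U(n)*, Comm. Math. Phys. 190 (1997).

[BS] T. Banica and R. Speicher, *Liberation of orthogonal Lie groups*, Adv. Math. 222 (2009).

[FH] G. Ferrer and R. Hernández Palomares, *Classifying module categories for generalized Temperley–Lieb–Jones ∗-2-categories*, arXiv:1905.00471.

[F1] A. Freslon, *On the partition approach to Schur–Weyl duality and free quantum groups*, Transform. Groups 22 (2017); arXiv:1409.1346.

[F2] A. Freslon, *On two-coloured noncrossing partition quantum groups*, arXiv:1708.01042.

[F3] A. Freslon, *On the representation theory of some noncrossing partition quantum groups*, arXiv:1806.03712.

[F4] A. Freslon, *On the classification of partition quantum groups*, Expo. Math. 39 (2021).

[F5] A. Freslon, *Free wreath products with amalgamation*, arXiv:2109.01387.

[FW] A. Freslon and M. Weber, *On the representation theory of partition (easy) quantum groups*, J. Reine Angew. Math. 720 (2016).

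[HNN] G. Higman, B. H. Neumann and H. Neumann, *Embedding theorems for groups*, J. London Math. Soc. 24 (1949).

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[St] J. Stallings, *Foldings of G-trees*, in *Arboreal Group Theory*, Springer, 1991.

[TW1] P. Tarrago and M. Weber, *The classification of tensor categories of two-colored noncrossing partitions*, J. Combin. Theory Ser. A 154 (2018); arXiv:1509.00988.

[TW2] P. Tarrago and M. Weber, *Unitary easy quantum groups: the free case and the group case*, Int. Math. Res. Not. (2017); arXiv:1512.00195.

[Wa] S. Wang, *Free products of compact quantum groups*, Comm. Math. Phys. 167 (1995).

[We] M. Weber, *On the classification of easy quantum groups*, Adv. Math. 245 (2013); arXiv:1201.4723.

[Wo] S. L. Woronowicz, *Tannaka–Krein duality for compact matrix pseudogroups. Twisted SU(N) groups*, Invent. Math. 93 (1988).
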